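\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Martin kernel of a killed random walk in $\Z^d_+$]
{Martin kernel of a killed random walk in $\Z^d_+$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of a theorem of Ignatiouk-Robert on random walks with
non-zero drift killed outside the positive orthant. The theorem expresses the
limits of the Martin kernel in the direction of the drift through the harmonic
functions of the walk formed by the centered coordinates. The proof rests on one
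lower bound for hitting probabilities, which comes from the central limit
theorem, and on the binomial formula. Together they give a subexponential bound
for a local Martin kernel on its whole state space, and the theorem follows by
dominated convergence.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec1}

This paper is concerned with a random walk $(S(t))$ on $\Z^d$ with jump
distribution $\mu$, observed until the time $\tau$ of its first exit from
$\Z^d_+=\{x\in\Z^d : x^1>0,\ldots,x^d>0\}$. Killing the walk at this time gives
a substochastic Markov chain $(Z(t))$ on $\Z^d_+$, with Green function
\[
G(x,y)~=~\sum_{t=0}^\infty \P_x(S(t)=y,\ \tau>t).
\]
Fix a reference point $x_0\in\Z^d_+$. A sequence $x_n\in\Z_+^d$ with
$|x_n|\to\infty$ is called \emph{fundamental} if the Martin kernel
$G(x,x_n)/G(x_0,x_n)$ converges for every $x\in\Z^d_+$. The limit functions form
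the Martin boundary of $(Z(t))$ (see Woess~\cite{Woess}).

For walks with drift and without killing, these limits were found by Ney and
Spitzer~\cite{NS}. Killed walks were treated by Doney~\cite{Doney} on a
half-line, by Ignatiouk-Robert~\cite{I08} on a half-space, and by
Ignatiouk-Robert and Loree~\cite{IL} on a quadrant. The result for an orthant of
arbitrary dimension, Theorem~\ref{th1} below, is due to
Ignatiouk-Robert~\cite{I09}. Her proof relies on sample path large deviations
and on a ratio limit theorem taken from~\cite{IL}. The delicate case is that of
a drift lying in a face of the orthant.

Several later papers cover parts of this result. For convex cones,
Ignatiouk-Robert~\cite{I20} identifies the limit by means of ladder heights when
the exit time is not integrable. This excludes, for instance, a walk in an
orthant with three independent centered coordinates. The exact asymptotics of
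the Green function obtained in~\cite{I23} concern the interior directions of a
cone. Nguyen and Wachtel~\cite{NW} construct the harmonic function and prove
local limit theorems in the quadrant, for a drift along an axis. Duraj, Raschel,
Tarrago and Wachtel~\cite{DRTW} treat a complementary question, the uniqueness
of the positive harmonic function of a centered walk in a convex cone. We know
of no proof of the whole of Theorem~\ref{th1} other than the original one.

Our purpose is to give a short and self-contained proof. Its main points are the
following.
\begin{itemize}
\item[--] A single lower bound for hitting probabilities, derived from the
central limit theorem, replaces the sample path large deviation estimates.
\item[--] The ratio limit theorem is obtained from the binomial formula for two
commuting matrices.
\item[--] A maximum argument bounds the Martin kernel of a local process on its
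whole state space, so that no truncation is needed in passing to the limit.
\end{itemize}

For $\Lambda\subset\{1,\ldots,d\}$, write
$\Z_+^{\Lambda,d}=\{x\in\Z^d : x^i>0 \text{ for all } i\in\Lambda\}$ and let
$\tau_\Lambda=\inf\{t\geq 0 : S(t)\notin\Z_+^{\Lambda,d}\}$. We work under the
hypotheses of~\cite{I09}.
{\em
\begin{itemize}
\item[{\bf (A1)}] For every $\Lambda\subset\{1,\ldots,d\}$, the walk $(S(t))$
killed at time $\tau_\Lambda$ is irreducible on $\Z_+^{\Lambda,d}$.
\item[{\bf (A2)}] The function $\varphi(a)=\sum_z\mu(z)e^{a\cdot z}$ is finite
on a neighborhood of $\{a\in\R^d:\varphi(a)\leq 1\}$.
\item[{\bf (A3)}] The mean jump $M=\sum_z\mu(z)z$ is non-zero.
\end{itemize}
}
From now on,
\[
\Lambda~=~\Lambda(M)~=~\{i : M^i=0\},
\]
and $x^\Lambda=(x^i)_{i\in\Lambda}$ for $x\in\R^d$. The centered walk
$(S^\Lambda(t))$ killed at time $\tau_\Lambda$ is called the \emph{induced
Markov chain} and is denoted by $(X_M(t))$. Its state space is
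$\Z^\Lambda_+=\{u\in\Z^\Lambda: u^i>0 \text{ for all } i\in\Lambda\}$. When
$\Lambda$ is empty, this space is a single point, $\tau_\Lambda=\infty$, and the
harmonic functions of $(X_M(t))$ are the constants.

\begin{theorem}[Ignatiouk-Robert~\cite{I09}]\label{th1}
Assume (A1)--(A3), and assume that $M^i\geq 0$ for all $i$.
\begin{itemize}
\item[(i)] If $f>0$ is harmonic for $(X_M(t))$, then
\be\label{e1-1}
h_f(x)~=~f(x^\Lambda)-\E_x\bigl(f(S^\Lambda(\tau)),\ \tau<\tau_\Lambda\bigr)
\ee
is strictly positive on $\Z^d_+$ and harmonic for $(Z(t))$.
\item[(ii)] Let $x_n\in\Z^d_+$ be a fundamental sequence with $|x_n|\to\infty$
and $x_n/|x_n|\to M/|M|$. Then $(X_M(t))$ has a harmonic function $f>0$ for
which
\be\label{e1-2}
\lim_{n\to\infty}\frac{G(x,x_n)}{G(x_0,x_n)}~=~\frac{h_f(x)}{h_f(x_0)},
\qquad x\in\Z^d_+.
\ee
\item[(iii)] If the positive harmonic functions of $(X_M(t))$ are the multiples
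of a single function $f$, then every sequence $x_n\in\Z^d_+$ with
$|x_n|\to\infty$ and $x_n/|x_n|\to M/|M|$ is fundamental and \eqref{e1-2} holds.
\end{itemize}
\end{theorem}

If all coordinates of $M$ are positive, then (iii) applies with $f=1$ and
$h_f(x)=\P_x(\tau=\infty)$. Directions other than that of $M$ are reduced to
Theorem~\ref{th1} by an exponential change of measure, as explained
in~\cite{I09}.

Besides elementary facts on Markov chains and martingales, the proof uses only
the law of large numbers, the central limit theorem and Hoeffding's
inequality~\cite{Hoeffding} for the binomial law: for $m\geq1$,
$0\leq\theta\leq 1$ and $\eta>0$,
\be\label{e1-3}
\sum_{j\geq(\theta+\eta)m}\binom mj\theta^j(1-\theta)^{m-j}
~\leq~e^{-2\eta^2m}.
\ee
Of (A2), we need only that $\varphi$ is finite near the origin.

The paper is arranged in the following way. Section~\ref{sec2} introduces the
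local process and outlines the argument. The hitting probabilities of this
process are estimated in Section~\ref{sec3}, the ratio limit theorem is proved
in Section~\ref{sec4}, and the bound on the local Martin kernel in
Section~\ref{sec5}. Theorem~\ref{th1} is deduced in Section~\ref{sec6}.

\section{The local process and the main ideas of the proof}\label{sec2}

Following~\cite{I09,IL}, we remove the boundaries from which the drift moves
away. Put $E=\Z^{\Lambda,d}_+$. The \emph{local process} $(Z_\Lambda(t))$ is the
walk $(S(t))$ killed on leaving $E$. Its transition matrix is
$P=(\mu(y-x))_{x,y\in E}$, and its Green function and hitting probabilities are
\[
G_\Lambda(x,y)=\sum_{t=0}^\infty P^t(x,y),\qquad
H(x,y)=\P_x(Z_\Lambda(t)=y\text{ for some }t\geq0).
\]
A vector $w\in\Z^d$ is called \emph{horizontal} if $w^\Lambda=0$. Horizontal
translations preserve $E$ and $P$. A function $f\geq 0$ is harmonic for
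$(X_M(t))$ exactly when $x\mapsto f(x^\Lambda)$ is harmonic for
$(Z_\Lambda(t))$.

We use the norm $\|x\|=\sum_i|x^i|$, we write $\one=(1,\ldots,1)\in\Z^d$, and
integer parts of vectors are taken coordinatewise. A sequence $(v_n)$
\emph{tends to infinity along $M$} if $\|v_n\|\to\infty$ and
$v_n/\|v_n\|\to M/\|M\|$. This property does not depend on the norm, and it is
preserved by perturbations of size $o(\|v_n\|)$. Since $\varphi$ is finite near
the origin, we can fix $\alpha>0$ with
\be\label{e2-1}
\rho~=~\sum_z\mu(z)e^{\alpha\|z\|}~\in~(1,\infty).
\ee

We record some standard facts. Let $v\in\Z^d$ satisfy $v^i\geq0$ for all
$i\in\Lambda$; an example is $v=z-\one$ with $z\in E$. A path in $E$ stays in
$E$ when translated by $v$, so
\be\label{e2-2}
P^t(x+v,y+v)\geq P^t(x,y),\qquad H(x+v,y+v)\geq H(x,y).
\ee
Let $\psi\geq 0$ be superharmonic on $E$, that is, $P\psi\leq\psi$. Stopping at
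the first visit to $y$ gives the Harnack inequalities
\be\label{e2-3}
\psi(x)\geq H(x,y)\psi(y),\qquad H(x,z)\geq H(x,y)H(y,z).
\ee
Each function $G_\Lambda(\cdot,y)$ is superharmonic on $E$ and harmonic off $y$.
The walk $(S(t))$ is transient by (A3) and the law of large numbers, and hence
\be\label{e2-4}
0~<~H(x,y)~\leq~G_\Lambda(x,y)~\leq~g,\qquad\text{where }\
g=\sum_{t=0}^\infty\P_0(S(t)=0)<\infty.
\ee
Finally, the strong Markov property at time $\tau$ gives the renewal equation
\be\label{e2-5}
G(x,y)~=~G_\Lambda(x,y)-\E_x\bigl(G_\Lambda(S(\tau),y),\
\tau<\tau_\Lambda\bigr),\qquad x,y\in\Z^d_+.
\ee

Let $(x_n)$ tend to infinity along $M$, and consider the local Martin kernel
\be\label{e2-6}
K_n(x)~=~G_\Lambda(x,x_n)/G_\Lambda(x_0,x_n),\qquad x\in E.
\ee
The general scheme is that of~\cite{I09,IL}. One shows that the limits of $K_n$
are invariant under horizontal translations, and then passes to the limit
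in~\eqref{e2-5}. The difficulty is to dominate $K_n$. We prove that for every
$\eps>0$ and all large $n$,
\be\label{e2-7}
K_n(x)~\leq~C_\eps\, e^{\eps\|x\|}\qquad\text{for all }x\in E.
\ee

\medskip\noindent
{\em Step 1.} Move $x_0$ horizontally against the drift, by a large multiple of
$\|x\|$, to a point $x_0+w$. A walk started there has much time to deviate from
its mean path, and it hits $x$ with probability at least of order
$e^{-\eps\|x\|}$. By the Harnack inequality,
$K_n(x)\leq Ce^{\eps\|x\|}K_n(x_0+w)$.

\medskip\noindent
{\em Step 2.} Horizontal displacements cost almost nothing. For any $\eta>0$ and
large $n$, the ratio limit theorem forces $e^{-\eta\|w\|}K_n(x_0+w)$ to attain
its maximum over horizontal $w$ at $w=0$. Since $\eta$ may be chosen after the
multiple in Step~1, this gives~\eqref{e2-7}.

\medskip
The Harnack inequality is already combined with horizontal ratio limits
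in~\cite[Section~6]{I09}, where \eqref{e2-7} is obtained for
$|x|\leq\delta|x_n|$. That argument needs estimates for the induced chain,
proved separately for $|\Lambda|=1$, $|\Lambda|=2$ and $|\Lambda|\geq3$
in~\cite[Section~5]{I09}. The remaining values of $x$ are then handled by a
decomposition of the renewal equation~\cite[Section~8.1]{I09}. Neither is needed
here.

\section{Hitting probabilities of the local process}\label{sec3}

All the lower bounds that we need come from the following statement.

\begin{prop}\label{pr3-1}
For every $\eps>0$ there are an integer $L\geq1$ and a constant $c>0$ such that,
for all $x,y\in E$ and all integers $k\geq1$,
\[
\|y-x-kL^2M\|\leq kL\qquad\text{implies}\qquad H(x,y)\geq c\,e^{-\eps kL}.
\]
\end{prop}

The proof is a chaining argument of the kind used for Gaussian lower bounds on
heat kernels (see for instance~\cite{FS}). We first treat one link of the chain,
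for the walk without killing. Let
\[
\pi(z)=\P_0(S(t)=z\text{ for some }t\geq0),\qquad
V_L=\{z\in\Z^d:\|z-L^2M\|\leq 2L\}.
\]

\begin{lemma}\label{lem3-1}
Let $\eps>0$. If the integer $L$ is large enough, then $\pi(z)>e^{-\eps L}$ for
all $z\in V_L$.
\end{lemma}

\begin{proof}
The walk $(S(t))$ is irreducible on $\Z^d$ by (A1), and
$\pi(z+z')\geq\pi(z)\pi(z')$. Writing $z$ as a sum of $\|z\|$ unit vectors, we
get $\pi(z)\geq e^{-\kappa\|z\|}$ for some $\kappa>0$ and all $z\in\Z^d$.
Irreducibility also shows that the covariance matrix of $\mu$ is non-degenerate,
since otherwise $a\cdot S(t)$ would be monotone in $t$ for some $a\neq0$.

Put $\delta=\eps/(2\kappa)$, and cover $\{v\in\R^d:\|v\|\leq2\}$ by finitely
many open balls of radius $\delta/2$. By the central limit theorem there is
$\gamma>0$ such that, for all large $L$, each of these balls contains
$(S(L^2)-L^2M)/L$ with $\P_0$-probability at least $\gamma$. If $z\in V_L$, one
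of the balls contains $(z-L^2M)/L$. The Markov property at time $L^2$ then gives
\[
\pi(z)~\geq~\P_0\bigl(\|S(L^2)-z\|<\delta L\bigr)\,e^{-\kappa\delta L}
~\geq~\gamma\,e^{-\eps L/2},
\]
and this exceeds $e^{-\eps L}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr3-1}]
Fix $L\geq d$ as in Lemma~\ref{lem3-1}. Any finite path lies in $E$ after
translation by $b\one$ with $b$ large, so $H(b\one,b\one+z)$ increases to
$\pi(z)$ as $b\to\infty$. Since $V_L$ is finite, there is an integer $b\geq 1$
such that
\be\label{e3-1}
b\one+z\in E\quad\text{and}\quad H(b\one,b\one+z)\geq e^{-\eps L}
\qquad\text{for all }z\in V_L.
\ee
Given $x$, $y$ and $k$ as in the statement, let
\[
z_j~=~b\one+\Bigl\lfloor x+\frac jk(y-x)\Bigr\rfloor,\qquad j=0,\ldots,k.
\]
Then $z_j-b\one\in E$ and $\|z_{j+1}-z_j-L^2M\|\leq d+L\leq2L$. By \eqref{e2-2}
and \eqref{e3-1}, it follows that $H(z_j,z_{j+1})\geq e^{-\eps L}$. Moreover
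$z_0=x+b\one$ and $z_k=y+b\one$, so \eqref{e2-2} gives
\[
H(x,z_0)\,H(z_k,y)~\geq~H\bigl(\one,(b+1)\one\bigr)\,
H\bigl((b+1)\one,\one\bigr).
\]
Let $c$ be the right hand side, which is positive by (A1). Applying
\eqref{e2-3} along the chain $x,z_0,\ldots,z_k,y$, we obtain
$H(x,y)\geq c\,e^{-\eps kL}$.
\end{proof}

The first consequence is that the Green function does not decay exponentially in
the direction of the drift.

\begin{cor}\label{cor3-1}
If $x_n,y_n\in E$ and $x_n-y_n$ tends to infinity along $M$, then
\[
\log G_\Lambda(y_n,x_n)~=~o(\|x_n-y_n\|).
\]
\end{cor}

\begin{proof}
Let $\eps>0$, and take $L$ and $c$ from Proposition~\ref{pr3-1}. Put
$r_n=\|x_n-y_n\|$ and $k_n=\lfloor r_n/(L^2\|M\|)\rfloor$. Then
$\|x_n-y_n-k_nL^2M\|$ is $o(r_n)$, and hence at most $k_nL$ for large $n$. For
these $n$, the proposition and \eqref{e2-4} give
\[
g~\geq~G_\Lambda(y_n,x_n)~\geq~c\,e^{-\eps k_nL}~\geq~c\,e^{-\eps r_n/\|M\|}.
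\]
As $\eps$ is arbitrary, the result follows.
\end{proof}

The second consequence is Step~1 of Section~\ref{sec2}.

\begin{cor}\label{cor3-2}
For every $\eps>0$ there is $C>0$ with the following property. For each
$x\in E$ there is a horizontal vector $w$ with $\|w\|\leq C(1+\|x\|)$ such that
\[
\psi(x)~\leq~C\,e^{\eps\|x\|}\,\psi(x_0+w)
\]
for every superharmonic function $\psi\geq0$ on $E$.
\end{cor}

\begin{proof}
Take $L$ and $c$ from Proposition~\ref{pr3-1}, and put
\[
k=\bigl\lceil(\|x-x_0\|+d)/L\bigr\rceil,\qquad w=-\lfloor kL^2M\rfloor.
\]
The vector $w$ is horizontal because $M^\Lambda=0$, and
\[
\|x-(x_0+w)-kL^2M\|~\leq~\|x-x_0\|+d~\leq~kL.
\]
The proposition and \eqref{e2-3} therefore give
$\psi(x)\leq c^{-1}e^{\eps kL}\psi(x_0+w)$. It remains to note that
$kL\leq\|x\|+\|x_0\|+d+L$ and $\|w\|\leq kL^2\|M\|+d$.
\end{proof}

\section{Ratio limit theorem}\label{sec4}

\begin{prop}\label{pr4-1}
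If $x_n,y_n\in E$ and $x_n-y_n$ tends to infinity along $M$, then for every
horizontal vector $w$,
\[
\lim_{n\to\infty}G_\Lambda(y_n+w,x_n)/G_\Lambda(y_n,x_n)~=~1.
\]
\end{prop}

Statements of this type are proved in~\cite{I08,IL,I20} by the Bernoulli part
decomposition of Foley and McDonald~\cite{FM}. The next lemma is a matrix form
of that argument, and it needs no aperiodicity assumption. The underlying idea,
a comparison of neighboring binomial weights, goes back to the ratio limit
theorem of Chung and Erd\H{o}s~\cite{CE}; see also Neveu~\cite{Neveu}.

\begin{lemma}\label{lem4-1}
For every horizontal vector $w\neq 0$ and every $\eps>0$ there are $C,c>0$ such
that
\[
G_\Lambda(x+w,y)~\leq~(1+\eps)\,G_\Lambda(x,y)+Ce^{-c\|y-x\|},\qquad x,y\in E.
\]
\end{lemma}

\begin{proof}
Let $T$ be the stochastic matrix on $E$ with $T(x,x+w)=1$. It commutes with $P$,
because $w$ is horizontal. By (A1) there is $s\geq1$ with
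$\theta=P^s(\one,\one+w)>0$, and by \eqref{e2-2} we have $P^s(x,x+w)\geq\theta$
for all $x\in E$. The matrix $R=P^s-\theta T$ is therefore non-negative. It
commutes with $T$, and its row sums are at most $1-\theta$.

Write a given $t\geq0$ as $t=s(m-1)+r$ with $m\geq1$ and $0\leq r<s$, and put
\[
B_j~=~\binom mj(\theta T)^jR^{m-j}P^r,\qquad j=0,\ldots,m.
\]
The entries of $B_j$ lie between $0$ and $\binom mj\theta^j(1-\theta)^{m-j}$.
The binomial formula and the identity $\binom{m-1}{j-1}=\frac jm\binom mj$ give
\[
P^{t+s}~=~\sum_{j=0}^mB_j,\qquad\quad \theta\,TP^t~=~\sum_{j=0}^m\frac jm\,B_j.
\]
In the second sum, the terms with $j\leq(1+\eps)\theta m$ add up to at most
$(1+\eps)\theta P^{t+s}$. By \eqref{e1-3}, the other terms contribute at most
$e^{-2\eps^2\theta^2m}$ to each entry. Since $m>t/s$, we obtain
\be\label{e4-1}
P^t(x+w,y)~\leq~(1+\eps)P^{t+s}(x,y)+\theta^{-1}e^{-2\eps^2\theta^2t/s}.
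\ee
On the other hand, Markov's inequality and \eqref{e2-1} give
\be\label{e4-2}
P^t(x+w,y)~\leq~\rho^t\,e^{-\alpha\|y-x-w\|}.
\ee
Let $\sigma=\alpha/(2\log\rho)$. Sum \eqref{e4-2} over $t<\sigma\|y-x\|$ and
\eqref{e4-1} over $t\geq\sigma\|y-x\|$. This proves the lemma, with
$c=\min\{\alpha/2,\ 2\eps^2\theta^2\sigma/s\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr4-1}]
We may assume that $w\neq0$. By Corollary~\ref{cor3-1},
$e^{-c\|x_n-y_n\|}/G_\Lambda(y_n,x_n)\to0$ for every $c>0$.
Lemma~\ref{lem4-1} then shows that the upper limit of the ratio is at most $1$.
The same bound, applied with $y_n+w$ and $-w$ in place of $y_n$ and $w$, shows
that the lower limit is at least $1$.
\end{proof}

\section{A global estimate of the local Martin kernel}\label{sec5}

In this section, $x_n\in E$ tends to infinity along $M$, and $K_n$ is defined
by~\eqref{e2-6}.

\begin{prop}\label{pr5-1}
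For every $\eps>0$ there are $C$ and $N$ such that $K_n(x)\leq Ce^{\eps\|x\|}$
for all $n\geq N$ and all $x\in E$.
\end{prop}

We begin with horizontal displacements.

\begin{lemma}\label{lem5-1}
For every $\eta>0$ there is $N$ such that $K_n(x_0+w)\leq e^{\eta\|w\|}$ for all
$n\geq N$ and all horizontal vectors $w$.
\end{lemma}

\begin{proof}
Each $K_n$ is bounded, by \eqref{e2-4}. The function
$w\mapsto e^{-\eta\|w\|}K_n(x_0+w)$ therefore attains its maximum over
horizontal vectors at some $w_n$. Its value at $0$ is $1$, so it suffices to
show that $w_n=0$ for large $n$.

Comparison with the value at $0$ and Corollary~\ref{cor3-1} give
\[
\eta\|w_n\|~\leq~\log K_n(x_0+w_n)~\leq~\log g-\log G_\Lambda(x_0,x_n)
~=~o(\|x_n\|).
\]
Hence Proposition~\ref{pr4-1} applies with $y_n=x_0+w_n$. For large $n$ it
yields
\[
K_n(x_0+w_n+v)~>~e^{-\eta}K_n(x_0+w_n)
\]
for each of the finitely many horizontal unit vectors $v$. If $w_n\neq0$, one of
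them satisfies $\|w_n+v\|=\|w_n\|-1$, and this contradicts the choice of $w_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr5-1}]
Let $C_0$ be the constant of Corollary~\ref{cor3-2} for $\eps/2$, and let $N$ be
given by Lemma~\ref{lem5-1} for $\eta=\eps/(2C_0)$. The functions $K_n$ are
superharmonic. Hence, for $n\geq N$ and $x\in E$,
\[
K_n(x)~\leq~C_0\,e^{\eps\|x\|/2}\,e^{\eta C_0(1+\|x\|)}
~=~C_0\,e^{\eps/2}\,e^{\eps\|x\|}.\qedhere
\]
\end{proof}

\section{Return to the original process: proof of Theorem~\ref{th1}}\label{sec6}

We now use the hypothesis that $M^i\geq0$ for all $i$. It means that $M^i>0$ for
$i\notin\Lambda$.

\subsection{Exponential moments of the exit position}

\begin{lemma}\label{lem6-1}
There are $\eps_0\in(0,\alpha)$ and $\delta,C>0$ such that
\[
\E_x\bigl(e^{\eps_0\|S(\tau)-x\|},\ \tau<\tau_\Lambda\bigr)
~\leq~C\sum_{i\notin\Lambda}e^{-\delta x^i},\qquad x\in\Z^d_+.
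\]
\end{lemma}

\begin{proof}
For $i\notin\Lambda$, the function $\delta\mapsto\sum_z\mu(z)e^{-\delta z^i}$
has value $1$ and derivative $-M^i<0$ at zero. By \eqref{e2-1} and dominated
convergence, we can thus choose first $\delta$ and then $\eps_0$ in
$(0,\alpha/2)$ so that
\[
\rho_i~=~\sum_z\mu(z)\,e^{\eps_0\|z\|-\delta z^i}~<~1
\qquad\text{for all }i\notin\Lambda.
\]
On the event $\{\tau=t<\tau_\Lambda\}$ we have $S^i(t)\leq0$ for some
$i\notin\Lambda$. The expectation in the statement is therefore at most
\[
\sum_{i\notin\Lambda}\sum_{t=0}^\infty
\E_x\bigl(e^{\eps_0\|S(t)-x\|-\delta S^i(t)}\bigr)
~\leq~\sum_{i\notin\Lambda}e^{-\delta x^i}\sum_{t=0}^\infty\rho_i^t.\qedhere
\]
\end{proof}

\subsection{Harmonic functions: proof of (i)}

Let $f>0$ be harmonic for $(X_M(t))$, so that $F(x)=f(x^\Lambda)$ is harmonic
for $(Z_\Lambda(t))$. Define $h_f$ by \eqref{e1-1} on the whole of $E$. The
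process equal to $F(S(t))$ before time $\tau_\Lambda$ and to $0$ from then on is
a non-negative martingale. Optional stopping and Fatou's lemma give
$0\leq h_f\leq F$.

If $x\in E\setminus\Z^d_+$, then $\tau=0<\tau_\Lambda$ and $h_f(x)=0$. If
$x\in\Z^d_+$, the harmonicity of $F$ and the Markov property at time $1$ give
\[
h_f(x)~=~\sum_{y\in E}\mu(y-x)h_f(y)~=~\sum_{y\in\Z^d_+}\mu(y-x)h_f(y).
\]
Thus $h_f$ is harmonic for $(Z(t))$.

To prove positivity, apply Corollary~\ref{cor3-2} with $\psi=F$ and
$\eps=\eps_0$, at points whose coordinates outside $\Lambda$ vanish. Since
$F(x_0+w)=F(x_0)$ for horizontal $w$, we get $f(u)\leq C_1e^{\eps_0\|u\|}$ for
some $C_1$ and all $u\in\Z_+^\Lambda$. As
$\|S^\Lambda(\tau)\|\leq\|x^\Lambda\|+\|S(\tau)-x\|$, Lemma~\ref{lem6-1} yields
\[
h_f(x)~\geq~f(x^\Lambda)-C_1C\,e^{\eps_0\|x^\Lambda\|}
\sum_{i\notin\Lambda}e^{-\delta x^i},\qquad x\in\Z^d_+.
\]
For fixed $x^\Lambda$, the right hand side is positive once the other
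coordinates are large. A non-negative harmonic function of an irreducible chain
that is positive at one point is positive everywhere. Hence $h_f>0$ on $\Z^d_+$,
by (A1). \qed

\subsection{Limits of the Martin kernel: proof of (ii) and (iii)}

Let $x_n\in\Z^d_+$ be any sequence tending to infinity along $M$. We claim that
\eqref{e1-2} holds along a subsequence, for some harmonic function $f>0$ of
$(X_M(t))$.

By Proposition~\ref{pr5-1}, there is $C$ such that for all large $n$,
\be\label{e6-1}
K_n(x)~\leq~Ce^{\eps_0\|x\|},\qquad x\in E.
\ee
Passing to a subsequence, we may assume that $K_n$ converges pointwise on $E$ to
a finite function $F\geq0$ with $F(x_0)=1$. By Proposition~\ref{pr4-1}, $F$ is
invariant under horizontal translations, so $F(x)=f(x^\Lambda)$ for some
function $f$ on $\Z^\Lambda_+$. For $x\neq x_n$ we have
\[
K_n(x)~=~\sum_{y\in E}\mu(y-x)K_n(y).
\]
By \eqref{e6-1} and \eqref{e2-1}, dominated convergence gives $F=PF$. Hence $f$
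is harmonic for $(X_M(t))$, and $f>0$ by (A1).

Now take $y=x_n$ in \eqref{e2-5} and divide by $G_\Lambda(x_0,x_n)$. By
\eqref{e6-1} and Lemma~\ref{lem6-1}, dominated convergence applies again, and
for every $x\in\Z^d_+$,
\[
\frac{G(x,x_n)}{G_\Lambda(x_0,x_n)}
~=~K_n(x)-\E_x\bigl(K_n(S(\tau)),\ \tau<\tau_\Lambda\bigr)
~\longrightarrow~h_f(x).
\]
Since $h_f(x_0)>0$ by (i), we may divide by the same relation at $x_0$. This
proves the claim.

If $(x_n)$ is fundamental, the limit along the subsequence is the limit along
the whole sequence, which proves (ii). Under the hypothesis of (iii), the
function $h_f/h_f(x_0)$ is the same for all harmonic $f>0$. By the claim, every
subsequence of $(x_n)$ has a further subsequence along which the Martin kernel
converges to this function. The Martin kernel therefore converges to it along
the whole sequence, which proves (iii). \qed

\begin{thebibliography}{99}

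\bibitem{CE}
K.~L. Chung and P.~Erd\H{o}s, \emph{Probability limit theorems assuming only the
first moment. I}, Mem. Amer. Math. Soc. \textbf{6} (1951).

\bibitem{Doney}
R.~A. Doney, \emph{The Martin boundary and ratio limit theorems for killed
random walks}, J. London Math. Soc. (2) \textbf{58} (1998), 761--768.

\bibitem{DRTW}
J.~Duraj, K.~Raschel, P.~Tarrago and V.~Wachtel, \emph{Martin boundary of random
walks in convex cones}, Ann. H. Lebesgue \textbf{5} (2022), 559--609.

\bibitem{FS}
E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's parabolic Harnack
inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. \textbf{96}
(1986), 327--338.

\bibitem{FM}
R.~D. Foley and D.~R. McDonald, \emph{Bridges and networks: exact asymptotics},
Ann. Appl. Probab. \textbf{15} (2005), 542--586.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
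variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{I08}
I.~Ignatiouk-Robert, \emph{Martin boundary of a killed random walk on a
half-space}, J. Theoret. Probab. \textbf{21} (2008), 35--68.

\bibitem{I09}
I.~Ignatiouk-Robert, \emph{Martin boundary of a killed random walk on $\Z^d_+$},
arXiv:0909.3921 (2009).

\bibitem{I20}
I.~Ignatiouk-Robert, \emph{Martin boundary of a killed non-centered random walk
in a general cone}, arXiv:2006.15870 (2020).

\bibitem{I23}
I.~Ignatiouk-Robert, \emph{Asymptotics of the Green function of killed random
walks in a cone of $\Z^d$}, arXiv:2310.10257 (2023).

\bibitem{IL}
I.~Ignatiouk-Robert and C.~Loree, \emph{Martin boundary of a killed random walk
on a quadrant}, Ann. Probab. \textbf{38} (2010), 1106--1142.

\bibitem{Neveu}
J.~Neveu, \emph{Sur le th\'eor\`eme ergodique de Chung--Erd\H{o}s}, C. R. Acad.
Sci. Paris \textbf{257} (1963), 2953--2955.

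\bibitem{NS}
P.~Ney and F.~Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer.
Math. Soc. \textbf{121} (1966), 116--132.

\bibitem{NW}
T.~A. Nguyen and V.~Wachtel, \emph{Random walks with drift in the positive
quadrant}, arXiv:2602.07538 (2026).

\bibitem{Woess}
W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge
University Press, Cambridge, 2000.

\end{thebibliography}

\end{document}
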